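\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A midpoint proof of the Sobolev estimate for mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolesnikov proved that the Fisher information of a probability measure $\mu$ on $\R^d$ bounds $\int \|D^2\Phi\|^2_{HS}\,d\mu$ whenever $\nabla\Phi$ is the optimal transportation of $\mu$ onto a uniformly log-concave measure. We give a short proof of this theorem with the sharp constant. Averaging the map with its own translate shows that its increments are controlled by those of the square root of the density of $\mu$. The argument needs no regularity theory and no approximation of the measures.
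\end{abstract}

\maketitle

\section{Introduction}

Consider two probability measures $\mu=e^{-V}dx$ and $\nu=e^{-W}dx$ on $\R^d$, and denote by $T=\nabla\Phi$, with $\Phi$ convex, the optimal transportation of $\mu$ onto $\nu$ (see \cite{Vill}). Suppose that $W-\frac K2|x|^2$ is convex for some $K>0$. The main theorem of Kolesnikov's paper \cite[Theorem 3.1]{Kol} says that if the Fisher information $\mathcal I_\mu$ is finite, then $\Phi$ has second Sobolev derivatives with respect to $\mu$ and
\begin{equation}\label{main}
\mathcal I_\mu:=\int|\nabla V|^2\,d\mu\ \ge\ K\int\|D^2\Phi\|^2_{HS}\,d\mu .
\end{equation}
We deduce this theorem from the inequality
\begin{equation}\label{key}
K\int|T(x+h)-T(x)|^2f(x)f(x+h)\,dx\ \le\ 4\int\bigl(f(x+h)-f(x)\bigr)^2dx ,
\end{equation}
where $f=e^{-V/2}$ and $h\in\R^d$. It holds with no assumption on $V$, and its proof takes a few lines. Since $\mathcal I_\mu=4\int|\nabla f|^2dx$, letting $h\to0$ gives (\ref{main}).

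Two proofs of (\ref{main}) appear in \cite{Kol}. The first one differentiates the Monge--Amp\`ere equation twice. It relies on Caffarelli's regularity theory, on a Hessian bound of the type of the contraction theorem \cite{Caf}, on a cutoff argument, and on successive approximations of $\mu$ and $\nu$. The second one, which is the closest to ours, starts from a Talagrand-type inequality that goes back to \cite{Kol04}:
\begin{equation}\label{ent}
\frac K2\int|T(x+h)-T(x)|^2\,d\mu\ \le\ \int\bigl(V(x+h)-V(x)\bigr)\,d\mu .
\end{equation}
To get (\ref{ent}) one integrates by parts a composition of two non-smooth gradient maps and estimates its distributional divergence. Moreover, finiteness of $\mathcal I_\mu$ does not control the right-hand side, which is $+\infty$ for all $h\neq0$ if $\mu$ has compact support. So one still has to approximate $\mu$ and follow the optimal maps to the limit. These methods were carried to the Wiener space by Bogachev and Kolesnikov \cite{BK} and by Fang and Nolot \cite{FN}, and to Besov spaces by Kolesnikov and Tikhonov \cite{KT}. For the contraction theorem itself there are proofs by entropic regularization, such as \cite{CP} and \cite{GS}, the latter based on the Pr\'ekopa--Leindler inequality. They assume pointwise bounds on the second derivatives or second differences of $V$.

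Our proof replaces the tangent inequality for $W$ by the midpoint inequality, and the relative entropy by the Hellinger distance. The first change removes $\nabla W$, and with it the divergence estimate. The second removes the approximations, because for $h=te$ the right-hand side of (\ref{key}) is at most $t^2\int V_e^2\,d\mu$. The only facts we take from transportation theory and convex analysis are Alexandrov's theorem and the change of variables for gradients of convex functions. The second proof in \cite{Kol} uses these as well.

The devices themselves are classical. Averaging two monotone maps and using the concavity of $\log\det$ is the transport proof of the Pr\'ekopa--Leindler inequality, due to McCann and Barthe (see \cite{McC}, \cite{Bar}, \cite[Chapter 6]{Vill}). There the two maps have a common source, as they do for the generalized geodesics of \cite{AGS}, whereas here they have a common target. Extracting a quadratic cost from uniform convexity in such an inequality is an idea of Maurey \cite{Mau} and of Bobkov and Ledoux \cite{BL}. The limit $h\to0$ is Nirenberg's method of difference quotients. We have not found (\ref{key}), or this derivation of (\ref{main}), in the literature.

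Section 2 is motivation only. The complete proof is in Section 3. In Section 4 we note that the same computation gives (\ref{ent}). The further $L^p$ and operator norm estimates of \cite{Kol} are not treated here.

\section{Heuristic proof}

The calculation in this section is formal and is not used later. Fix a vector $e$ and write $\tau_tu(x)=u(x+te)$. Suppose that everything is smooth and that $S=\frac12(T+\tau_tT)$ is a diffeomorphism of $\R^d$. Then
$$
\int e^{-W(S)}\det DS\,dx=1 .
$$
The equation $f^2=e^{-W(T)}\det DT$ at the points $x$ and $x+te$, together with Taylor's formula, gives
$$
e^{-W(S)}\det DS=f\,\tau_tf\,\Bigl(1+\frac{t^2}8\,Q+o(t^2)\Bigr),
$$
where
$$
Q=\langle D^2W(T)\,T_e,T_e\rangle+\bigl\|(DT)^{-1/2}DT_e\,(DT)^{-1/2}\bigr\|_{HS}^2 .
$$
On the other hand, $\int f\,\tau_tf\,dx=1-\frac{t^2}8\int V_e^2\,d\mu+o(t^2)$. Comparing the coefficients of $t^2$ we find $\int V_e^2\,d\mu=\int Q\,d\mu$, which is the identity behind \cite{Kol}.

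For (\ref{main}) we need only a lower bound for $e^{-W(S)}\det DS$ and an upper bound for its integral. Convexity gives the first and injectivity gives the second. Neither requires $t$ to be small or $T$ to be smooth.

\section{Main result}

The potentials $V$ and $W$ may take the value $+\infty$. Throughout, $W-\frac K2|x|^2$ is convex and $K>0$; in particular, $\nu$ has moments of all orders. We write $\|\cdot\|_2$ for the norm of $L^2(\R^d,dx)$. As usual, $\mathcal I_\mu<\infty$ means that $f=e^{-V/2}\in W^{1,2}(\R^d)$. Then $V_ef=-2f_e$ and $\int V_e^2\,d\mu=4\|f_e\|_2^2$ for every $e\in\R^d$.

Derivatives with respect to $\mu$ are defined as in \cite{Kol}. A scalar or vector function $u$ with $uf\in L^2_{loc}(\R^d)$ has the Sobolev derivative $u_e\in L^2(\mu)$ if
\begin{equation}\label{def}
\int u_e\,\xi\,d\mu=\int u\,(V_e\,\xi-\xi_e)\,d\mu\qquad\text{for all }\xi\in C_0^\infty(\R^d).
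\end{equation}
By $\Phi\in W^{2,2}(\mu)$ we mean that the first and second Sobolev derivatives of $\Phi$ exist and belong to $L^2(\mu)$. This is the sense in which the theorem is proved in \cite{Kol}; see Remark \ref{zero} for the integrability of $\Phi$ itself.

\begin{theorem}[Kolesnikov]\label{mr}
Let $\mu$ have a finite second moment and finite Fisher information, and let $W-\frac K2|x|^2$ be convex, $K>0$. Then $\Phi\in W^{2,2}(\mu)$ and
\begin{equation}\label{dir}
K\int|D^2\Phi\cdot e|^2\,d\mu\le\int V_e^2\,d\mu\qquad\text{for every }e\in\R^d .
\end{equation}
In particular, $K\int\|D^2\Phi\|_{HS}^2\,d\mu\le\mathcal I_\mu$.
\end{theorem}

We use three standard facts. In (A) and (B), $\varphi$ is a finite convex function on an open convex set $U\subset\R^d$.

\smallskip
(A) \emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vill2}. At almost every $x\in U$ the function $\varphi$ is differentiable, and there is a symmetric matrix $D_a^2\varphi(x)\ge0$ such that $\partial\varphi(x+h)=\nabla\varphi(x)+D^2_a\varphi(x)h+o(|h|)$ as $h\to 0$.

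\smallskip
(B) \emph{The area inequality.} For every Borel function $g\ge0$,
$$
\int_Ug(\nabla\varphi)\det D_a^2\varphi\,dx\le\int_{\R^d}g\,dy .
$$
This is the area formula \cite[Section 5.5]{AGS} on the set where (A) holds and $\det D_a^2\varphi>0$; see also \cite[Section 4]{McC}. The gradient is injective on that set, since $\nabla\varphi(x)=\nabla\varphi(y)$ makes $\varphi$ affine on $[x,y]$ and so forces $D_a^2\varphi(x)(y-x)=0$.

\smallskip
(C) \emph{McCann's change of variables formula} \cite[Section 4]{McC}, \cite[Theorem 4.8]{Vill}. If the gradient of a convex function $\Phi$ pushes a probability measure $\rho\,dx$ onto $e^{-W}dx$, then $\rho=e^{-W(\nabla\Phi)}\det D_a^2\Phi$ almost everywhere on $\{\rho>0\}$.

\smallskip
Here $\Phi$ may take the value $+\infty$. The boundary of a convex set is Lebesgue null, so $\rho\,dx$ is concentrated on the interior of $\{\Phi<\infty\}$. We set $\nabla\Phi=0$ wherever it is undefined.

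\begin{lemma}\label{mid}
For $i=0,1$, let $f_i\ge0$, $\|f_i\|_2=1$, and let $T_i=\nabla\Phi_i$ push $f_i^2\,dx$ onto $\nu$, where $\Phi_i$ is convex. Then
$$
K\int|T_1-T_0|^2f_0f_1\,dx\le4\,\|f_1-f_0\|_2^2 .
$$
\end{lemma}

\begin{proof}
Let $\varphi=\frac12(\Phi_0+\Phi_1)$ on the intersection $U$ of the interiors of the sets $\{\Phi_i<\infty\}$. Almost every point of $\{f_0f_1>0\}$ lies in $U$. At almost every such point, the uniform convexity of $W$ and the concavity of $\log\det$ give
\begin{gather*}
W(\nabla\varphi)\le\tfrac12W(T_0)+\tfrac12W(T_1)-\tfrac K8|T_1-T_0|^2,\\
\det D_a^2\varphi\ge\bigl(\det D^2_a\Phi_0\cdot\det D_a^2\Phi_1\bigr)^{1/2}.
\end{gather*}
Hence, by (C),
$$
e^{-W(\nabla\varphi)}\det D_a^2\varphi\ \ge\ f_0f_1\,e^{\frac K8|T_1-T_0|^2}\ \ge\ f_0f_1\Bigl(1+\frac K8|T_1-T_0|^2\Bigr).
$$
By (B), the integral of the left-hand side over $U$ is at most $\int e^{-W}dy=1$. Therefore
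\[
\frac K8\int|T_1-T_0|^2f_0f_1\,dx\le1-\int f_0f_1\,dx=\frac12\|f_1-f_0\|_2^2 .\qedhere
\]
\end{proof}

The next lemma is the usual difference quotient criterion, with a weight. Fix $e\in\R^d$, put $\tau_tu(x)=u(x+te)$, and let $t$ run through $1,\frac12,\frac13,\dots$ Recall that every $g\in W^{1,2}(\R^d)$ satisfies $\|\tau_tg-g\|_2\le t\|g_e\|_2$, and that $(\tau_{\pm t}g-g)/t\to\pm g_e$ in $L^2(\R^d)$.

\begin{lemma}\label{dq}
Let $\mathcal I_\mu<\infty$ and $uf\in L^2_{loc}(\R^d)$. Suppose that $(\tau_tu-u)/t\to v$ holds $\mu$-almost everywhere and that
$$
\int|\tau_tu-u|^2f\,\tau_tf\,dx\le Ct^2\qquad\text{for all }t .
$$
Then $\int|v|^2\,d\mu\le C$, and $v$ is the Sobolev derivative $u_e$.
\end{lemma}

\begin{proof}
Put $w_t=\sqrt{f\,\tau_tf}$ and $G_t=w_t\,(\tau_tu-u)/t$, so that $\|G_t\|_2^2\le C$. Since $|w_t-f|\le|\tau_tf-f|$, we have $w_t\to f$ in $L^2(\R^d)$, and almost everywhere along a subsequence. Along this subsequence $G_t\to fv$ almost everywhere (both sides vanish on $\{f=0\}$). Fatou's lemma gives $\int|v|^2d\mu\le C$. Being bounded in $L^2(\R^d)$, the subsequence also converges weakly to $fv$.

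For $\xi\in C_0^\infty(\R^d)$, a translation of the variable gives
$$
\int\xi w_t\,G_t\,dx=\int uf\,\Bigl[\frac{\tau_{-t}(\xi f)-\xi f}t-\xi\,\frac{\tau_tf-f}t\Bigr]dx .
$$
The left-hand side tends to $\int v\,\xi\,d\mu$. The bracket is supported in a fixed ball and converges in $L^2(\R^d)$ to $-(\xi f)_e-\xi f_e=(V_e\,\xi-\xi_e)f$. In the limit we get (\ref{def}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
{\bf Step 1} (second derivatives). The map $\tau_tT=\nabla(\tau_t\Phi)$ pushes $(\tau_tf)^2dx$ onto $\nu$. Lemma \ref{mid} therefore gives (\ref{key}):
$$
K\int|\tau_tT-T|^2f\,\tau_tf\,dx\le4\|\tau_tf-f\|_2^2\le4t^2\|f_e\|_2^2=t^2\int V_e^2\,d\mu .
$$
Also $\int|T|^2d\mu=\int|y|^2d\nu<\infty$, and $(\tau_tT-T)/t\to D_a^2\Phi\cdot e$ holds $\mu$-almost everywhere by (A). By Lemma \ref{dq}, $T$ has the Sobolev derivative $T_e=D_a^2\Phi\cdot e$, and (\ref{dir}) holds. Summing over an orthonormal basis gives (\ref{main}).

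{\bf Step 2} (first derivatives). It remains to check that $T$ is the gradient of $\Phi$ in the sense of (\ref{def}) too. For this purpose we replace the infinite values of $\Phi$ by $0$, which changes nothing $\mu$-almost everywhere. By convexity,
\begin{equation}\label{growth}
|\Phi(x)-\Phi(y)|\le\bigl(|T(x)|+|T(y)|\bigr)\,|x-y|
\end{equation}
for all $x,y$ in a set of full $\mu$-measure. Fixing $y$, we see that $\Phi f\in L^2_{loc}(\R^d)$. Taking $y=x+te$ and using the Cauchy--Schwarz inequality, we get
$$
\int|\tau_t\Phi-\Phi|^2f\,\tau_tf\,dx\le4t^2|e|^2\Bigl(\int|y|^4\,d\nu\Bigr)^{1/2}.
$$
So Lemma \ref{dq} applies to $u=\Phi$ and $v=\langle T,e\rangle$.
\end{proof}

\begin{remark}
Equality holds in (\ref{dir}) for $\mu=N(0,\Sigma)$ and $\nu=N(0,K^{-1}\mathrm{Id})$, where $T(x)=(K\Sigma)^{-1/2}x$. The second moment of $\mu$ serves only to identify $T$ as the minimizer of the quadratic cost. The proof applies to every gradient of a convex function that pushes $\mu$ onto $\nu$.
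\end{remark}

\begin{remark}\label{zero}
{\bf Integrability of the potential.} By (\ref{growth}), $|\Phi|\le C(1+|x|)(1+|T|)$ holds $\mu$-almost everywhere, and $T\in L^q(\mu)$ for all $q<\infty$. Hence $\Phi\in L^p(\mu)$ for all $p<2$, and $\Phi\in L^2(\mu)$ if $\mu$ has a moment of some order greater than $2$.

The hypotheses of the theorem alone do not imply $\Phi\in L^2(\mu)$, which is why this condition is left out of the meaning of $W^{2,2}(\mu)$. Take $d=1$, the standard Gaussian $\nu$, and $e^{-V}=c\,(2+x^2)^{-3/2}\log^{-2}(2+x^2)$. Then $V'$ is bounded and the second moment is finite. For large $x$,
$$
e^{-T(x)^2}\le\nu\bigl([T(x),\infty)\bigr)=\mu\bigl([x,\infty)\bigr)\le x^{-2}.
$$
Thus $\Phi(x)\ge c'x\sqrt{\log x}$ for large $x$, and $\int\Phi^2d\mu$ diverges, as $\int^\infty dx/(x\log x)$ does.
\end{remark}

\section{Transportation inequalities}

With unequal weights, the proof of Lemma \ref{mid} also yields the generalized Talagrand inequality of \cite{Kol04}, and so its special case (\ref{ent}), without integration by parts.

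\begin{proposition}
In the setting of Lemma \ref{mid}, put $\rho_i=f_i^2$. For $0<s<1$,
\begin{equation}\label{renyi}
\int\rho_0^{1-s}\rho_1^{s}\,\exp\Bigl(\frac K2\,s(1-s)\,|T_1-T_0|^2\Bigr)dx\le1 .
\end{equation}
Consequently,
$$
\frac K2\int|T_1-T_0|^2\rho_0\,dx\le\int\rho_0\log\frac{\rho_0}{\rho_1}\,dx .
$$
\end{proposition}

\begin{proof}
Take $\varphi=(1-s)\Phi_0+s\Phi_1$. Almost everywhere on $\{\rho_0\rho_1>0\}$ we have
\begin{gather*}
W(\nabla\varphi)\le(1-s)W(T_0)+sW(T_1)-\tfrac K2s(1-s)|T_1-T_0|^2,\\
\det D_a^2\varphi\ge(\det D_a^2\Phi_0)^{1-s}(\det D_a^2\Phi_1)^s .
\end{gather*}
Now (C) and (B) give (\ref{renyi}). For the second claim we may assume that the relative entropy is finite. Jensen's inequality for the measure $\rho_0\,dx$ then turns (\ref{renyi}) into
$$
\frac K2\,s(1-s)\int|T_1-T_0|^2\rho_0\,dx\le s\int\rho_0\log\frac{\rho_0}{\rho_1}\,dx .
$$
Divide by $s$ and let $s\to0$.
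\end{proof}

Thus (\ref{ent}) comes from the endpoint $s\to0$ of the family (\ref{renyi}), and (\ref{key}) from its midpoint $s=\frac12$, where the Fisher information controls the increments directly.

\end{document}
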